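\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\weight}{weight}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\ad}{ad}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\bk}{\mathbf{k}}

\theoremstyle{plain}
\newtheorem{Proposition}{Proposition}[subsection]
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem*{MainTheorem}{Theorem}
\newtheorem*{MainCorollary}{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Proposition]{Definition}
\newtheorem{Remark}[Proposition]{Remark}

\begin{document}

\title{The optimal bound on the norm of overconvergent $p$-adic multiple polylogarithms}
\author{Claude}
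\date{Autonomous unpublished manuscript}

\begin{abstract}
Jarossay proved that, in a fixed depth, the norms of the overconvergent $p$-adic multiple polylogarithms tend to zero as the weight grows. We compute exactly the largest norm in weight $\geqslant n$ and depth $\leqslant d$, for all $n$, $d$ and $p$. It depends neither on the order of the roots of unity nor on the number of iterations of the Frobenius. For $n$ in an explicit range, which omits finitely many values for each $d$, it is attained in weight $n$ and depth $d$. The proof rests on a symmetry of a universal local form of the Frobenius equation.
\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}
\numberwithin{equation}{section}

\section{Introduction}

\subsection{Multiple polylogarithms and their overconvergent $p$-adic variants}

Let $N\geqslant1$, let $p$ be a prime not dividing $N$, and let $K$ be a finite unramified extension of $\mathbb{Q}_p$ containing the group $\mu_N$ of $N$-th roots of unity. We write $\cO$ for its ring of integers and $v$ for its valuation, with $v(p)=1$. Throughout, $\log_p$ is the real logarithm in base $p$. To a word
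\begin{equation}\label{eq:word}
w=e_0^{n_d-1}e_{\xi_d}\cdots e_0^{n_1-1}e_{\xi_1}\qquad(d\geqslant 1,\ n_i\geqslant1,\ \xi_i\in\mu_N),
\end{equation}
of weight $n_1+\dots+n_d$ and depth $d$, one attaches the multiple polylogarithm
\[
(-1)^d\sum_{0<m_1<\dots<m_d}\frac{(\xi_2/\xi_1)^{m_1}\cdots(z/\xi_d)^{m_d}}{m_1^{n_1}\cdots m_d^{n_d}} .
\]
These series solve the KZ equation on $\mathbb{P}^1\setminus\{0,\mu_N,\infty\}$, which carries a Frobenius structure \cite{D}.

Let $U$ be the affinoid obtained by removing from $\mathbb{P}^1$ the residue discs of the $\xi\in\mu_N$. Its algebra $A(U)$ is normed by $\|\sum c_mz^m\|=\sup|c_m|_p$, and we write $\|f\|=p^{-v(f)}$. For $\alpha\geqslant1$, the $\alpha$-th iterate of the Frobenius is described by a non-commutative series $L=\Li^\dagger_{p,\alpha}=\sum_wL[w]w$ with coefficients in $A(U)$. With $\theta=z\frac{d}{dz}$, it satisfies $L(0)=1$ and
\begin{equation}\label{eq:frob}
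p^{-\alpha}\theta L=\Big(e_0+\sum_{\xi\in\mu_N}\frac{z}{z-\xi}e_\xi\Big)L-L\Big(e_0+\sum_{\xi\in\mu_N}\frac{z^{p^\alpha}}{z^{p^\alpha}-\xi^{p^\alpha}}\varphi^{\xi}\Big).
\end{equation}
Here $\varphi^\xi=\varphi^{\xi,\alpha}$ is the conjugate of $e_\xi$ by a generating series of $p$-adic cyclotomic multiple zeta values. This is \cite[Proposition 2.1.3]{J}, whose normalization we follow; see \cite{D,F,U1,U2,Y} for particular values of $N$ and $\alpha$. The overconvergent $p$-adic multiple polylogarithms are the functions $\Li^\dagger_{p,\alpha}(w)=(-1)^dL[w]$, for $w$ as in \eqref{eq:word}.

\subsection{The known bounds}

The main theorem of \cite{J} states that, for fixed $d$,
\begin{equation}\label{eq:J}
\max_{\weight(w)=n,\ \depth(w)=d}\|\Li^\dagger_{p,\alpha}(w)\|\underset{n\to\infty}{\longrightarrow}0 .
\end{equation}
Its proof bounds the valuations below by $n-\kappa_d-\kappa'_d\log(n+\kappa''_d)$, for constants which are not computed \cite[Corollary 4.3.2]{J}.

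Akagi--Hirose--Yasuda \cite{AHY} and Chatzistamatiou \cite{Cha} proved that $p$-adic multiple zeta values of weight $n$ lie in the ideal generated by the $p^j/j!$, $j\geqslant n$. That bound does not involve the depth, and allows a loss of about $n/(p-1)$ in the valuation.

\subsection{Summary of the paper}

A \emph{chain} of length $r\geqslant0$ is a sequence of integers $\bk=(0=k_0<k_1<\dots<k_r)$. We call $k_r$ its \emph{top}, and we put
\[
c_n(\bk)=\max\big(n-r,\,(p-1)k_r\big)-v(k_1k_2\cdots k_r).
\]
The chain is \emph{admissible} for $(n,d)$ if $r=0$, or if $r\leqslant d-2$, or if $r=d-1$ and $(p-1)k_r\geqslant n-r$. Let
\[
V(n,d)=\min\{c_n(\bk)\mid\bk\text{ admissible for }(n,d)\}.
\]
This number is easy to compute: for given $r\geqslant1$ and $k_r$, the largest value of $v(k_1\cdots k_{r-1})$ is $\sum_{j\geqslant1}\min(r-1,\lfloor(k_r-1)/p^j\rfloor)$. For example $V(n,1)=n$, and $V(n,2)$ is the least of $n$ and the numbers $(p-1)k-v(k)$ with $k\geqslant 1$ and $(p-1)k\geqslant n-1$.

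\begin{MainTheorem}
Let $p\nmid N$ be any prime and let $\alpha\geqslant1$.

\emph{(i)} For all $n,d\geqslant1$,
\[
\max_{\weight(w)\geqslant n,\ \depth(w)\leqslant d}\|\Li^\dagger_{p,\alpha}(w)\|=p^{-V(n,d)} .
\]

\emph{(ii)} If $n\geqslant2$ and $n\geqslant2p^2d\log_pn$, then
\[
\max_{\weight(w)=n,\ \depth(w)=d}\|\Li^\dagger_{p,\alpha}(w)\|=p^{-V(n,d)} .
\]
\end{MainTheorem}

Thus every term of the sequence \eqref{eq:J}, apart from finitely many, is determined. Outside the range of (ii) we do not determine the maximum in exact weight and depth. It is at most $p^{-V(n,d)}$, and can be smaller (Remark \ref{rem:diagonal}).

\begin{MainCorollary}
\emph{(i)} Fix $d\geqslant2$ and write the maximum in \eqref{eq:J} as $n^{\beta(n)}p^{-n}$. Then $\limsup\beta(n)=d-1$ and $\liminf\beta(n)=d-2$.

\emph{(ii)} The maximum of $\|\Li^\dagger_{p,\alpha}(w)\|$ over the words of weight $\geqslant n$ and of any depth is $\max_{j\geqslant n}|p^j/j!|_p$. In particular, \eqref{eq:J} holds uniformly in $d$ if and only if $p\neq2$.
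\end{MainCorollary}

After the preliminaries of \S1, we introduce in \S2 a universal form of \eqref{eq:frob} near a root of unity. We show that it has an integral symmetry whose leading term is $p$ times a grading. The solution is invariant under this symmetry, and this expresses it as a sum over chains. In \S3 we specialize the universal solution and deduce the upper bound. In \S4 we prove that the dominant chains do not cancel.

Several ingredients come from earlier work. The determination of the Frobenius through \eqref{eq:frob} and analyticity on $U$ is due to Deligne \cite[\S19.6]{D}, \"Unver \cite{U1,U2} and Jarossay \cite{J}. Products of distinct integers govern in a similar way the bounds of Dwork and Robba \cite{DR} on solutions of $p$-adic differential equations. Proposition \ref{prop:descent} is a formal version of the Frobenius antecedent of Christol and Dwork \cite{CD}. The coordinate of \S1.3 is that of Lubin and Tate \cite{LT}, and the recursion \eqref{eq:F} is the depth-graded action of Ihara's derivations.

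\numberwithin{equation}{subsection}

\section{Definitions and preliminaries}

We collect the formal properties of \eqref{eq:frob} (\S1.1) and of the function $V$ (\S1.2), and we define the rings used near $z=1$ (\S1.3).

\subsection{The Frobenius equation}

We write $L^{(\alpha)}=\Li^\dagger_{p,\alpha}$. This series satisfies the shuffle relations, and $L^{(\alpha)}[e_0^n]=0$ for $n\geqslant1$ \cite[Definition 1.2.5, Lemma 4.2.1]{J}. Consequently the coefficient of any word of positive depth is a $\mathbb{Z}$-linear combination of coefficients of words \eqref{eq:word} of the same weight and depth. So we may allow all words of positive depth in the Theorem. Equation \eqref{eq:frob} gives
\begin{equation}\label{eq:depthone}
L^{(\alpha)}[e_0^{n-1}e_1]=-p^{\alpha n}\sum_{p^\alpha\nmid m}\frac{z^m}{m^n},\qquad v\big(L^{(\alpha)}[e_0^{n-1}e_1]\big)=n .
\end{equation}

The unit ball of $A(U)$ reduces modulo $p$ to the ring of rational functions with poles in $\mu_N$. Hence $v(fg)=v(f)+v(g)$. Every $f\in A(U)$ has an expansion $c+\sum_\xi\sum_{i\geqslant1}c_{\xi,i}(z-\xi)^{-i}$, and
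\begin{equation}\label{eq:polar}
v(f)=\min_{\xi,i}v(c_{\xi,i})\qquad\text{if }f(0)=0 .
\end{equation}

\begin{Lemma}\label{lem:unique}
Equation \eqref{eq:frob} has only one solution $(L,(\varphi^\xi)_\xi)$ in which $L$ has coefficients in $A(U)$, $L(0)=1$, and the $\varphi^\xi$ have coefficients in $K$ and no term of weight $0$.
\end{Lemma}

\begin{proof}
Take a word of least weight at which two solutions differ. The difference of the two equations reads $\theta f=\sum_\xi c_\xi z^{p^\alpha}/(z^{p^\alpha}-\xi^{p^\alpha})$, with $f\in A(U)$ and $f(0)=0$. Taking residues along the boundary of each removed disc gives $c_\xi=0$. Then $f=0$, a contradiction.
\end{proof}

In particular, setting $e_\xi=0$ for $\xi\neq1$ in $L^{(\alpha)}$ gives the series for $N=1$.

\subsection{Series bounded by $V$}

We define $V(n,d)$ in the same way for $n=0$. An admissible chain with $c_n(\bk)=V(n,d)$ is called \emph{optimal}. Let $V'(n,d)$ be the minimum of $c_n$ over the chains of length $\leqslant d-2$, with $V'(n,1)=\infty$.

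\begin{Lemma}\label{lem:V}
\emph{(i)} We have $0\leqslant V(n,d)\leqslant n$ and $V\leqslant V'$, and $V'(n,d)\leqslant n$ if $d\geqslant2$. Both functions are non-decreasing in $n$ and non-increasing in $d$, and tend to infinity with $n$.

\emph{(ii)} We have $V'(n+n',d+d')\leqslant V(n,d)+V(n',d')\leqslant V(n,d)+n'$.
\end{Lemma}

\begin{proof}
For $r\geqslant1$ and $x=\max(n-r,(p-1)k_r)$, we have
\begin{equation}\label{eq:crude}
c_n(\bk)\geqslant x-v(k_r!)\geqslant0\qquad\text{and}\qquad c_n(\bk)\geqslant x-r\log_px .
\end{equation}
The rest of (i) is immediate.

For (ii), let $\bk$, $\bk'$ be chains of lengths $r\leqslant d-1$ and $r'\leqslant d'-1$. The number $1/(k_1\cdots k_r)$ is the iterated integral over $[0,1]$ of the forms $t^{k_i-k_{i-1}-1}dt$. By the shuffle formula, $1/(\prod k_i\prod k'_i)$ is a sum of terms $1/\prod k''_i$, for chains $\bk''$ of length $r+r'$ and top $k_r+k'_{r'}$. One of these has $v(\prod k''_i)\geqslant v(\prod k_i)+v(\prod k'_i)$, and then $c_{n+n'}(\bk'')\leqslant c_n(\bk)+c_{n'}(\bk')$.
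\end{proof}

We use two alphabets. The first is $\mathfrak e=\{e_0\}\cup\{e_\xi\mid\xi\in\mu_N\}$. The second is $\mathfrak a=\{a_0,a_1,\dots\}$, where $a_l$ has weight $l+1$ and depth $1$. Series have their coefficients in a Banach $K$-algebra, and $f_d$ denotes the part of depth $d$ of a series $f$.

\begin{Definition}
For $i\in\{0,1\}$, let $\Lambda_i$ be the set of series $f$ with $f_0=0$ such that $v(f[w])\geqslant V(\weight(w)-i,\depth(w))$ for all $w$ of positive depth. Define $\Lambda'_i$ in the same way with $V'$. For an additive group $\cM$ of coefficients, let $I(\cM)$ be the set of series with $f_0=0$ and $f[w]\in p^{\weight(w)}\cM$ for all $w$.
\end{Definition}

By Lemma \ref{lem:V}, we have
\begin{equation}\label{eq:products}
\Lambda_0\Lambda_i+\Lambda_i\Lambda_0\subset\Lambda'_i\subset\Lambda_i ,
\end{equation}
so $1+\Lambda_0$ is a group. If $\cM$ lies in the unit ball and $f\in I(\cM)$, then $f\in\Lambda_0$ and $f-f_1\in\Lambda'_0$.

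\begin{Lemma}\label{lem:subst}
Let $\rho$ be a substitution of series for letters with the following property. If $w$ is a letter of weight $n$ and depth $d$, and $w'$ is a word of weight $n'$ and depth $d'$, then $v(\rho(w)[w'])\geqslant\max(0,n'-n)$; moreover $\rho(w)[w']=0$ unless $d'>d$, or $d'=d$ and $n'\leqslant n$.

Let $\rho^0$ be the part of $\rho$ which preserves the depth. Then $\rho$ and $\rho^0$ preserve $\Lambda_i$ and $\Lambda'_i$, and $\rho f-\rho^0f\in\Lambda'_i$ for $f\in\Lambda_i$.
\end{Lemma}

\begin{proof}
The hypothesis passes from letters to words $w$. So $\rho f$ converges coefficientwise whenever the coefficients of $f$ in each depth tend to $0$. For $d'=d$, use the monotonicity in $n$. For $d'>d$, Lemma \ref{lem:V} gives $V(n-i,d)+\max(0,n'-n)\geqslant V'(n'-i,d')$.
\end{proof}

\subsection{Local rings at $z=1$}

By \cite[Lemma 1]{LT}, there is a series $Z\in(z-1)+(z-1)^2\Zp[[z-1]]$ such that
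\[
Y:=Z(z^p)=pZ+Z^p .
\]
Let $\cE^+=\cO[[Z]]=\cO[[z-1]]$ and $\cF^+=\cO[[Y]]=\cO[[z^p-1]]$. Let $\cE\supset\cF$ be the $p$-adic completions of $\cE^+[1/Z]$ and $\cF^+[1/Y]$. Then $A(U)$ embeds isometrically in $\cE[1/p]$. We put
\[
\cF^-=\Big\{\sum_{i<0}c_iY^i\in\cF\Big\},\qquad
\cF^\sharp=\Big\{\sum_{i\in\mathbb Z}c_iY^i\in\cF\ \Big|\ v(c_i)\geqslant-i\Big\},\qquad
\cE^\sharp=\bigoplus_{j=0}^{p-1}z^j\cF^\sharp .
\]
The last two are rings, and contain $p/Y$.

The elements $1,z,\dots,z^{p-1}$ form a basis of $\cE$ over $\cF$, and of $\cE^+$ over $\cF^+$. Let $\pi=\frac1p\mathrm{Tr}_{\cE/\cF}$ be the projection on the first coordinate. For $\cM\subset\cE$, write $\cM_0=\cM\cap\ker\pi$. Put
\[
\gamma=\frac{d\log(z^p)}{dY}\in1+Y\Zp[[Y]],\qquad D=p\frac d{dY}=\gamma\theta,\qquad\eta=Y\frac{DZ}Z=\frac{p+Z^{p-1}}{1+Z^{p-1}} .
\]
The derivation $D$ commutes with $\pi$. The element $\eta$ is $Y/Z$ times a unit of $\cE^+$. Since $Z$ has norm $\pm Y$, we have $\pi(\eta)=1$.

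On series with coefficients in $\cE[1/p]$, we define a derivation $\partial=D+\delta$. Here $D$ acts on the coefficients, and $\delta$ is the $\cE$-linear derivation given by
\[
\delta=-p\gamma\ad(e_0)\quad\text{for }\mathfrak e,\qquad\qquad\delta a_l=pa_{l+1}\quad\text{for }\mathfrak a .
\]
For series with $\Omega_0=0$ and $P_0=1$, the gauge transform $\Omega^P$ is defined by
\[
Y\partial P=\Omega P-P\,\Omega^P .
\]
It satisfies $(\Omega^P)^Q=\Omega^{PQ}$.

\begin{Lemma}\label{lem:invert}
The following holds for both alphabets.

\emph{(i)} If $\cM$ is $\cE_0$, $\cE^+_0$ or $Y^i\cE^\sharp_0$, then $D$ is bijective on $\cM$ and $\partial$ is bijective on $I(\cM)$.

\emph{(ii)} Every $f\in I(\eta\cE^+)$ is uniquely of the form $\eta b+Y\partial g$ with $b\in I(\cF^+)$ and $g\in I(\cE_0^+)$. We have $b=\pi f$.
\end{Lemma}

\begin{proof}
(i) We have $\theta\cF\subset p\cF$. For $0<j<p$, the inverse of $\theta$ on $z^j\cF$ is therefore $z^jf\mapsto z^j\sum_{k\geqslant 0}j^{-k-1}(-\theta)^kf$. It preserves $z^j\cF^+$ and $z^jY^i\cF^\sharp$, which are closed and stable under $\theta$. The statement on $\partial$ follows, because $\delta$ raises the weight.

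(ii) We have $\eta\cE^+=\eta\cO+Y\cE^+$, so $f-\eta\,\pi f\in I(Y\cE_0^+)$. Apply (i).
\end{proof}

\section{A universal local equation}

In this section the alphabet is $\mathfrak a$. The letter $a_l$ plays the role of the $l$-th derivative of an arbitrary function of $Y$. We descend a connection from $\cE$ to $\cF$ (\S2.1), we construct a symmetry of the result (\S2.2), and we use it to remove the poles of higher order (\S2.3).

\subsection{Descent by the Frobenius}

\begin{Proposition}\label{prop:descent}
There are unique $B\in I(\cF^+)$, $P\in1+I(\cE_0)$ and $C\in pa_0+I(\cF^-)$ such that $(\eta B)^P=C$. We have $B_1=C_1=pa_0$, and $P_d\in I(Y^{-d}\cE^\sharp)$ for $d\geqslant1$.
\end{Proposition}

\begin{proof}
In depth $d$, the equation is
\[
Y\partial P_d=\eta B_d-C_d+X,\qquad X=\sum_{0<i<d}(\eta B_iP_{d-i}-P_{d-i}C_i).
\]
Applying $\pi$ gives $C_d-B_d=\pi X$. As $\cF=\cF^+\oplus\cF^-$, this determines $B_d$ and $C_d$. Then Lemma \ref{lem:invert}(i) determines $P_d$. By induction, $X$ and hence $C_d$ lie in $I(Y^{1-d}\cE^\sharp)$, and so $P_d\in I(Y^{-d}\cE^\sharp)$.
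\end{proof}

\subsection{An integral symmetry}

\begin{Definition}
The \emph{degree} of the monomial $Y^{-i}a_{l_1}\cdots a_{l_d}$ is $i+l_1+\dots+l_d$. Let $E$ be the derivation which acts on coefficients by $-Y\frac d{dY}$ and satisfies $Ea_l=la_l$. For $b\in I(\cF^+)$, let $\sigma_b$ be the $\cE$-linear derivation with $\sigma_b(a_l)=p^{-l-1}\partial^lb$.
\end{Definition}

Thus $E$ multiplies a monomial by its degree. The series $\sigma_b(a_l)$ have coefficients in $\cF^+$, so $\sigma_b$ converges on $I(\cE)$. It preserves $I(\cM)$ for every closed $\cF^+$-submodule $\cM$ of $\cE$. Both $pE$ and $\sigma_b$ preserve $I(\cE)$ and commute with $\pi$. They also commute with $Y\partial$, as one checks on coefficients and on letters.

Let $\cD$ be a derivation commuting with $Y\partial$. The relation
\begin{equation}\label{eq:sym}
\cD\Omega=Y\partial g+[g,\Omega]
\end{equation}
says that the operators $\cD-g$ and $Y\partial-\Omega$ commute. By conjugation, if it holds for $(\Omega,g)$, it holds for $(\Omega^Q,\ Q^{-1}gQ-Q^{-1}\cD Q)$.

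\begin{Proposition}\label{prop:sym}
There are $b\in I(\cO)$ and $G\in I(\cF^-)$, with $b_1=G_1=0$, such that $\cD=pE+\sigma_b$ satisfies
\begin{equation}\label{eq:symC}
\cD C=Y\partial G+[G,C],
\end{equation}
and such that the following holds.

\emph{(i)} The degrees of the monomials of $b$ and $G$ are positive multiples of $p-1$.

\emph{(ii)} The part of degree $\kappa$ of $G$ is divisible by $p^{\kappa+1}$.

\emph{(iii)} If $\kappa$ is a positive multiple of $p-1$, the part of degree $\kappa$ of $b_2$ is congruent to $p^{\kappa+2}[a_\kappa,a_0]$ modulo $p^{\kappa+3}$.
\end{Proposition}

\begin{proof}
(a) We first show that there are unique $b\in I(\cF^+)$ with $b_1=0$, and $g\in I(\cE^+)$, such that
\begin{equation}\label{eq:symB}
\cD(\eta B)=Y\partial g+[g,\eta B]
\end{equation}
and such that $G:=P^{-1}gP-P^{-1}\cD P$ satisfies $\pi G\in I(\cF^-)$.

In depth $1$, we have $\pi G_1=\pi g_1$, which must therefore vanish. Since $pE\eta=-YD\eta$ and $D\eta\in\cE^+_0$, equation \eqref{eq:symB} has the unique solution
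\begin{equation}\label{eq:gone}
g_1=-\partial^{-1}(D\eta\cdot pa_0)=-\sum_{l\geqslant0}(-D)^{-l}(\eta-1)\,p^{l+1}a_l
\end{equation}
in $I(\cE_0^+)$.

Let $d\geqslant2$, and suppose $b_i$ and $g_i$ known for $i<d$. Then $G_d$ is $g_d-\sigma_{b_d}P_1$ plus a known element of $I(\cE)$, and $\pi\sigma_{b_d}P_1=0$. So the condition on $\pi G_d$ determines $\pi g_d\in I(\cF^+)$. Equation \eqref{eq:symB} then says that $\eta b_d-Y\partial(g_d-\pi g_d)$ is a known element of $I(\eta\cE^+)$. It has a unique solution by Lemma \ref{lem:invert}(ii).

(b) Conjugating \eqref{eq:symB} by $P$ gives \eqref{eq:symC}. If $G_i$ has coefficients in $\cF$ for $i<d$, then \eqref{eq:symC} gives $\partial(G_d-\pi G_d)=0$. By induction, $G=\pi G\in I(\cF^-)$. In particular $G_1=0$.

Next, rewrite \eqref{eq:symC} as
\[
b=Y\partial G+[G,C]-\cD(C-pa_0).
\]
Suppose that $b_i$ has constant coefficients for $i<d$. Then the last two terms have coefficients in $\cF^-$ in depth $d$, and $Y\partial G_d$ contains no positive power of $Y$. As $b_d\in I(\cF^+)$, it equals the coefficient of $Y^0$ in $Y\partial G_d$. Hence $b\in I(\cO)$.

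(c) The monomials of $G$ have positive degree. So do those of $b$, because $Y\partial$ preserves the degree. For $c\in\mu_{p-1}(\Zp)$, consider the automorphism $Z\mapsto c^{-1}Z$, $a_l\mapsto c^la_l$. It sends $Y$ to $c^{-1}Y$, fixes $\eta$ and $a_0$, and commutes with $\pi$, $E$ and $Y\partial$. By uniqueness it fixes $B$, $P$, $b$ and $g$, hence $G$. It multiplies a monomial of degree $\kappa$ by $c^\kappa$. This proves (i).

(d) On coefficients $pE$ acts as $-YD$, and $p\in Y\cF^\sharp$. So $pE$ maps $I(Y^{-d}\cE^\sharp)$ into $I(Y^{1-d}\cE^\sharp)$. The derivation $\sigma_b$ raises the depth, and $g_d\in I(\cE^+)\subset I(Y^{1-d}\cE^\sharp)$. By Proposition \ref{prop:descent}, we get $G_d\in I(Y^{1-d}\cF^\sharp)$. A monomial $Y^{-i}w$ of weight $n$ and depth $d$ has degree $\kappa=i+n-d$, and its coefficient in $G$ thus has valuation at least $n+i+1-d=\kappa+1$. This proves (ii).

(e) Evaluate \eqref{eq:symB} at $Z=0$ and divide by $\eta(0)=p$. In depth $2$, this gives
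\[
b_2\equiv[\,g_1|_{Z=0},\,pa_0]\pmod{pI(\cO)} .
\]
Modulo the ideal $(p,Y)=(p,Z^p)$ of $\cE^+$, we have $D\equiv\theta$ and
\[
\eta\equiv Z^{p-1}\equiv(z-1)^{p-1}\equiv1+z+\dots+z^{p-1}.
\]
So the value of $(-D)^{-l}(\eta-1)$ at $Z=0$ is $\sum_{j=1}^{p-1}(-j)^{-l}$ modulo $p$. This is $-1$ if $p-1$ divides $l$, and $0$ otherwise. Now (iii) follows from \eqref{eq:gone}.
\end{proof}

\subsection{The solution as a sum over chains}

Let $G^{(k)}$ and $b^{(k)}$ be the parts of degree $(p-1)k$ of $G$ and $b$. Put $\sigma^{(k)}=\sigma_{b^{(k)}}$, and let $W^{(k)}$ be the operator $f\mapsto G^{(k)}f-\sigma^{(k)}f$. Summing over all chains, we define
\begin{equation}\label{eq:HJ}
H=\sum_{\bk}\frac{W^{(k_r-k_{r-1})}\cdots W^{(k_1-k_0)}(1)}{p^r(p-1)^r\,k_1\cdots k_r},\qquad
J=\sum_{\bk}\frac{\sigma^{(k_r-k_{r-1})}\cdots\sigma^{(k_1-k_0)}(a_0)}{p^r(1-p)^r\,k_1\cdots k_r}.
\end{equation}

\begin{Proposition}\label{prop:solution}
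We have $H\in1+\Lambda_0$, $J\in\Lambda_1$ and $(\eta B)^{PH}=pJ$. The contribution to $J_d$ of the chains of length different from $d-1$ lies in $\Lambda'_1$.
\end{Proposition}

\begin{proof}
The monomials of $b^{(k)}$ have weight at least $(p-1)k+2$. Together with Proposition \ref{prop:sym}, this shows that $\sigma^{(k)}$ and $W^{(k)}$ raise the valuation by at least $(p-1)k+1$. They also raise the depth and preserve $I(\cF^-)$.

Consider a monomial $Y^{-i}w$, of weight $n$ and depth $d$, in the term of $H$ indexed by a chain of length $r\geqslant1$. The numerator is divisible by $p^n$ and by $p^{(p-1)k_r+r}$, so the term has valuation at least $c_n(\bk)$. Since $W^{(k_1)}(1)=G^{(k_1)}$ has depth at least $2$, we have $r\leqslant d-1$. If $r=d-1$, then $(p-1)k_r=i+n-d\geqslant n-r$, because $i\geqslant1$. So $\bk$ is admissible for $(n,d)$. By \eqref{eq:crude} the sum converges, and $H\in1+\Lambda_0$.

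Similarly, in weight $n+1$ and depth $d$, the term of $J$ indexed by $\bk$ has valuation at least $c_n(\bk)$. It vanishes unless $r\leqslant d-2$, or $r=d-1$ and $(p-1)k_r=n-r$. This proves the assertions on $J$.

Comparing the parts of each degree, we find $pEH=GH-\sigma_bH$, that is, $\cD H=GH$. Conjugating \eqref{eq:symC} by $H$ then gives $\cD(C^H)=0$. The degrees occurring in $C^H$ are non-negative multiples of $p-1$, and its part of degree $0$ is $pa_0$. Solving $pE(C^H)=-\sigma_b(C^H)$ degree by degree gives $C^H=pJ$.
\end{proof}

\section{The upper bound}

We specialize \S2 to the Frobenius equation for $\alpha=1$ (\S3.1), and then pass to any $\alpha$ (\S3.2). From now on, $L=L^{(1)}$ and $\varphi=\varphi^{1,1}$.

\subsection{From the local equation to the global one}

Let $f=Y\gamma z^p/(z^p-1)\in1+Y\Zp[[Y]]$. We define monic polynomials $T_l\in\Zp[s]$, of degree $l$, by
\[
T_l(s)=\Big(\frac d{dY}+\gamma s\Big)^lf\,\Big|_{Y=0} .
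\]
Let $\Upsilon$ be the substitution $a_l\mapsto T_l(-\ad e_0)(e_1)$.

\begin{Proposition}\label{prop:upper}
We have $L\in1+\Lambda_0$, and $\varphi^{\xi,1}\in\Lambda_1$ for all $\xi$. If $N=1$, then $\varphi\equiv\Upsilon(J)$ modulo $\Lambda'_1$.
\end{Proposition}

\begin{proof}
(a) Multiplied by $pY\gamma$, equation \eqref{eq:frob} becomes $\Omega^L=\Omega'$, where
\[
\Omega=pY\gamma\sum_\xi\frac z{z-\xi}e_\xi,\qquad\Omega'=pY\gamma\sum_\xi\frac{z^p}{z^p-\xi^p}\varphi^{\xi,1} .
\]
Since $p\nmid N$, we have $\Omega\in I(\eta\cE^+)$. The series $\Omega'$ has coefficients in $\cF^+[1/p]$, and its value at $Y=0$ is $p\varphi$.

(b) For a series $\lambda\in I(\cF^+)$ over $\mathfrak e$, let $\rho$ be the $\cE$-linear substitution $a_l\mapsto p^{-l-1}\partial^l\lambda$. It commutes with $\partial$. As $\lambda$ is divisible by $p$, and $\partial/p$ preserves series over $\cF^+$, the coefficients of weight $n'$ of $\rho(a_l)$ lie in $p^{\max(0,n'-l-1)}\cF^+$.

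We choose $\lambda$, and $Q\in1+I(\cE_0^+)$, such that $\Omega^Q=\eta\,\rho(B)$. In depth $d$, this asks that $\eta\lambda_d+Y\partial Q_d$ be an element of $I(\eta\cE^+)$ determined by the lower depths. So it is possible by Lemma \ref{lem:invert}(ii). The part $\lambda_1=\pi\Omega$ has weight $1$, so $\rho$ satisfies the hypothesis of Lemma \ref{lem:subst}. By Proposition \ref{prop:solution},
\[
\widetilde L:=Q\,\rho(PH)\in1+\Lambda_0,\qquad\Omega^{\widetilde L}=p\,\rho(J),
\]
and $\rho(J)\in\Lambda_1$ has coefficients in $\cF^+$.

(c) The series $M=\widetilde L^{-1}L$ satisfies
\begin{equation}\label{eq:M}
Y\partial M=p\,\rho(J)M-M\Omega' .
\end{equation}
We claim that its coefficients lie in $\cF^+[1/p]$. If this holds in weights less than that of $w$, then \eqref{eq:M} gives $YD(M[w])\in\cF^+[1/p]$. As $D$ is injective on $\cE_0$, we get $M[w]\in\cF[1/p]$. As $YD(Y^i)=ipY^i$, no negative power of $Y$ occurs in $M[w]$. This proves the claim.

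(d) Replacing $z$ by $\xi z$, we obtain such a factorization $L=\widetilde LM$ at every $\xi\in\mu_N$. Suppose that $M_i\in\Lambda_0$ for $0<i<d$, at every $\xi$. By \eqref{eq:products}, we have $L_d-M_d\in\Lambda_0$. Since $M_d$ has no polar part at $\xi$, the polar part of $L_d$ at $\xi$ lies in $\Lambda_0$. By \eqref{eq:polar} we get $L_d\in\Lambda_0$, and then $M_d\in\Lambda_0$ at every $\xi$. By induction, $L$ and $M$ lie in $1+\Lambda_0$.

(e) At $Y=0$, equation \eqref{eq:M} gives $\varphi=(M^{-1}\rho(J)M)|_{Y=0}$. So $\varphi\in\Lambda_1$, and the same argument applies to every $\xi$. By \eqref{eq:products} and Lemma \ref{lem:subst}, we have $\varphi\equiv\rho^0(J)|_{Y=0}$ modulo $\Lambda'_1$. If $N=1$, then $\lambda_1=pfe_1$, because $\pi\big(\frac z{z-1}\big)=\frac{z^p}{z^p-1}$. Hence $\rho^0(J)|_{Y=0}=\Upsilon(J)$.
\end{proof}

\subsection{Iterations of the Frobenius}

\begin{Proposition}\label{prop:alpha}
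For all $\alpha\geqslant1$, we have $L^{(\alpha)}\in1+\Lambda_0$. Suppose that $N=1$, that $w$ has weight $n$ and depth $d\geqslant2$, and that $v(L[w])<V'(n,d)$. Then $v(L^{(\alpha)}[w])=v(L[w])$.
\end{Proposition}

\begin{proof}
We prove at the same time, by induction on $\alpha$, that the $\varphi^{\xi,\alpha}$ have coefficients in $\cO$. The case $\alpha=1$ is Proposition \ref{prop:upper}, since $V\geqslant0$.

Let $\alpha\geqslant2$ and $q=p^{\alpha-1}$. Let $\tau$ multiply each letter by $p$, and let $\rho$ be the substitution $e_0\mapsto e_0$, $e_{\xi^q}\mapsto p^{-1}\tau(\varphi^{\xi,\alpha-1})$. Then
\begin{equation}\label{eq:iterate}
L^{(\alpha)}(z)=\tau(L^{(\alpha-1)})(z)\cdot\rho(L)(z^q),\qquad\varphi^{\xi,\alpha}=\rho(\varphi^{\xi^q,1}).
\end{equation}
Indeed, the right-hand sides satisfy \eqref{eq:frob} by the Leibniz rule, and Lemma \ref{lem:unique} applies.

By induction, $\rho(e_{\xi^q})-e_\xi$ has depth at least $2$, and its coefficients of weight $n'$ are divisible by $p^{n'-1}$. So the $\varphi^{\xi,\alpha}$ have coefficients in $\cO$, and Lemma \ref{lem:subst} applies to $\rho$. The coefficients of weight $n'$ of $\tau(L^{(\alpha-1)})$ are divisible by $p^{n'}$. By \eqref{eq:iterate} and \eqref{eq:products}, we get $L^{(\alpha)}\in1+\Lambda_0$, and $L^{(\alpha)}_d\equiv\rho^0(L_d)(z^q)$ modulo $\Lambda'_0$ for $d\geqslant2$. For $N=1$, the map $\rho^0$ is the identity. Finally, $z\mapsto z^q$ preserves the norm.
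\end{proof}

\section{Optimality of the bound and end of the proof}

We show that the contributions of the optimal chains to $J$ do not cancel modulo $p$ (\S4.1). We detect them in the coefficient of $z^p$ in $L$ (\S4.2), and we conclude with the shuffle relations (\S4.3). By the remark after Lemma \ref{lem:unique}, we may assume that $N=1$.

\subsection{Non-vanishing of the dominant term}

In depth $d$, we represent the word $e_0^{i_0}e_1e_0^{i_1}\cdots e_1e_0^{i_d}$ by the commutative monomial $t_0^{i_0}\cdots t_d^{i_d}$. We put $s_\nu=t_\nu-t_{\nu-1}$, and we represent $a_{l_1}\cdots a_{l_d}$ by $s_1^{l_1}\cdots s_d^{l_d}$. Then $\Upsilon$ is the linear map $\prod s_\nu^{l_\nu}\mapsto\prod T_{l_\nu}(s_\nu)$, and $-\ad e_0$ is the multiplication by $S=s_1+\dots+s_d$.

For a chain $\bk$ of length $r$, put $\kappa_i=(p-1)(k_i-k_{i-1})$, and let $\bk'$ be $\bk$ without its top. We define $F_\bk\in\Fp[t_0,\dots,t_{r+1}]$ by $F_\bk=1$ if $r=0$, and otherwise by
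\begin{equation}\label{eq:F}
F_\bk=\sum_{\nu=1}^r\big(s_\nu^{\kappa_r}-s_{\nu+1}^{\kappa_r}\big)\,F_{\bk'}(t_0,\dots,\widehat{t_\nu},\dots,t_{r+1}).
\end{equation}
It is a homogeneous polynomial in the $s_\nu$, of degree $(p-1)k_r$.

By Proposition \ref{prop:sym}(iii), for $\kappa=(p-1)k$, the part of depth $2$ of $p^{-\kappa-1}\sigma^{(k)}(a_l)$ reduces to $(s_1+s_2)^l(s_1^\kappa-s_2^\kappa)$. Hence the term of $J_{r+1}$ indexed by $\bk$ in \eqref{eq:HJ} is
\begin{equation}\label{eq:term}
p^{(p-1)k_r-v(k_1\cdots k_r)}\times(\text{a unit of }\Zp)\times(\text{a homogeneous lift of }F_\bk).
\end{equation}

\begin{Lemma}\label{lem:product}
If $c_1,\dots,c_r\in\Fp$ and $c_1\neq0$, then
\[
F_\bk(t,c_r,\dots,c_1,0)=\prod_{i=1}^r\big((t-c_i)^{\kappa_i}-1\big).
\]
\end{Lemma}

\begin{proof}
Put $x_\nu=s_\nu^{\kappa_r}-1$, and let $F^{\nu}$ be the value of $F_{\bk'}$ with $t_\nu$ omitted. By \eqref{eq:F},
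\[
F_\bk=x_1F^1+\sum_{\nu=2}^rx_\nu(F^\nu-F^{\nu-1})-x_{r+1}F^r .
\]
For $\nu\geqslant2$, we have $x_\nu=0$ unless $t_{\nu-1}=t_\nu$. In particular $x_{r+1}=0$. If $t_{\nu-1}=t_\nu$, then $F^\nu=F^{\nu-1}$. So only $x_1F^1$ remains, and we conclude by induction.
\end{proof}

\begin{Lemma}\label{lem:nonzero}
Let $1\leqslant r\leqslant k$. Among the chains of length $r$ and top $k$, consider those which maximize $v(k_1\cdots k_{r-1})$. Any linear combination of the corresponding $F_\bk$, with all coefficients in $\Fp^\times$, is non-zero.
\end{Lemma}

\begin{proof}
The case $r=1$ is clear. Let $r\geqslant2$, and let $j$ be the largest integer such that $[1,k-1]$ contains at least $r-1$ multiples of $p^j$. For the chains in question, $\{k_1,\dots,k_{r-1}\}$ consists of all the multiples of $p^{j+1}$ in $[1,k-1]$, together with a fixed number $y\geqslant1$ of integers of valuation $j$.

Let $xp^j$ be the $y$-th positive integer of valuation $j$. Then $1\leqslant x\leqslant r-1$. All our chains satisfy $k_x\geqslant xp^j$. Equality holds for exactly one of them, the one which uses the $y$ smallest integers of valuation $j$.

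For $0<i<u\leqslant p$, Lucas' theorem gives $\binom{(p-1)u}{(p-1)i}\equiv0\pmod p$, since the last digits of the two entries are $p-u<p-i$. It follows that $\sum_{c\in\Fp}(t-c)^{(p-1)u}=-1$. Raising to the power $p^j$, we obtain
\[
\sum_{c\in\Fp^\times}\big((t-c)^\kappa-1\big)=-t^\kappa\qquad\text{for }\kappa=(p-1)up^j,\quad1\leqslant u\leqslant p .
\]
For our chains, $\kappa_1,\dots,\kappa_x$ have this form. In Lemma \ref{lem:product}, sum over $c_1,\dots,c_x\in\Fp^\times$ and take $c_i=0$ for $i>x$. This sends $F_\bk$ to
\[
(-1)^x\,t^{(p-1)k_x}\prod_{i>x}(t^{\kappa_i}-1).
\]
Exactly one chain contributes to the coefficient of $t^{(p-1)xp^j}$.
\end{proof}

\subsection{Words of maximal norm}

The hypothesis of part (ii) of the Theorem is
\begin{equation}\label{eq:range}
n\geqslant2\qquad\text{and}\qquad n\geqslant2p^2d\log_pn .
\end{equation}
Since $\log_p2\geqslant1/p$, it implies $n>p$, and hence $n\geqslant2p^2d$.

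\begin{Proposition}\label{prop:lower}
Let $d=r+1\geqslant2$, and suppose that $V(n,d)<V'(n,d)$. Let $k^*$ be the largest top of an optimal chain, and let $m=(p-1)k^*+r\geqslant n$.

\emph{(i)} There is a word $w$ of weight $m$ and depth $d$ such that $v(L^{(\alpha)}[w])=V(n,d)$.

\emph{(ii)} Under \eqref{eq:range}, there is also such a word of weight $n$ and depth $d$.
\end{Proposition}

\begin{proof}
By Proposition \ref{prop:alpha}, we may take $\alpha=1$. Write $V=V(n,d)$ and $\kappa=(p-1)k^*$. All optimal chains have length $r$.

(a) By Proposition \ref{prop:solution} and \eqref{eq:term}, the part of $p^{-V}J_d$ of weight $\geqslant n+1$ reduces modulo $p$ to
\[
F=\sum_{\bk\text{ optimal}}u_\bk F_\bk,\qquad u_\bk=\prod_{i=1}^r\frac{p^{v(k_i)}}{k_i}\in\Fp^\times .
\]
Let $\varepsilon_i$ be the homogeneous part of degree $i$ of $\Upsilon F$. By Proposition \ref{prop:upper}, for $i\geqslant n-r$ it is the reduction of the part of degree $i$ of $p^{-V}\varphi_d$. The $T_l$ are monic, so $\varepsilon_\kappa$ is the part of degree $\kappa$ of $F$. It is non-zero by Lemma \ref{lem:nonzero}.

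Let $h$ be the coefficient of $z^p$ in $L_d$. By \eqref{eq:products}, both $e_1(L-1)$ and $(L-1)\varphi$ lie in $\Lambda'_1$. So \eqref{eq:frob} gives $(1+S)h\equiv\varphi_d$ modulo $\Lambda'_1$. For $i\geqslant n-d$, let $\bar h_i$ be the reduction of the part of degree $i$ of $p^{-V}h$, which is integral by Proposition \ref{prop:upper}. Then
\[
\bar h_i+S\bar h_{i-1}=\varepsilon_i\qquad(i\geqslant n-r).
\]
The maximality of $k^*$ gives $V(m+1,d)>V$, so $\bar h_\kappa=0$. Telescoping, we get for $0\leqslant l\leqslant m-n$
\begin{equation}\label{eq:Sigma}
\Sigma_l:=\sum_{i=0}^l(-S)^i\varepsilon_{\kappa-i}=-(-S)^{l+1}\,\bar h_{\kappa-l-1}.
\end{equation}
The polynomial $\bar h_{\kappa-l-1}$ corresponds to the words of weight $m-l$. Since $\Sigma_0=\varepsilon_\kappa\neq0$, this proves (i).

For (ii), we assume \eqref{eq:range} and $l:=m-n\geqslant1$. We must show that $\Sigma_l\neq0$.

(b) Let $u=v(k^*)$, and let $j$ be the largest integer with $rp^j\leqslant k^*$. We have $k^*\geqslant(n-r)/(p-1)\geqslant n/p$. Since $x/\log x$ increases for $x\geqslant3$, \eqref{eq:range} gives $k^*\geqslant2pd\log_pk^*$. Therefore $p^j>2u$.

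The interval $[1,k^*-1]$ contains $r-1$ multiples of $p^j$. So in an optimal chain with top $k^*$, the integers $k_0,\dots,k_{r-1}$ are multiples of $p^j$. Put $q=p^{\min(j,u)}$. Then $q>u$, and $q$ divides $k^*-k_{r-1}$. The inequality $c_n(\bk')\geqslant V'(n,d)>V$ reads
\[
\max\big(n-r+1,(p-1)k_{r-1}\big)>\kappa-u .
\]
The second entry is at most $\kappa-q$. Hence $n-r\geqslant\kappa-u$, that is, $l\leqslant u$.

It follows that $q>2l$, unless $p=2$ and $l=u\in\{1,2\}$. The case $p=2$, $l=u=2$ does not occur, because replacing $k^*$ by $k^*-2$ would give an admissible chain with smaller $c_n$.

(c) The top $k$ of any optimal chain lies in $(k^*-q,k^*]$, since $l<q$. The multiples of $p^j$ below $k$ are therefore those below $k^*$. So the possible $(k_1,\dots,k_{r-1})$ do not depend on $k$, and all their entries are multiples of $p^j$. By \eqref{eq:F},
\begin{equation}\label{eq:R}
F=\sum_{\nu=1}^dR_\nu\,\omega(s_\nu),\qquad\omega(s)=\sum_k\frac{p^{v(k)}}k\,s^{(p-1)(k-k^*+q)} .
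\end{equation}
Here $k$ runs over the optimal tops, and the $R_\nu\in\Fp[s_1^q,\dots,s_d^q]$ are homogeneous of degree $\kappa-(p-1)q$.

By Jacobson's formula, $(\frac d{dY}+\gamma s)^p$ acts on $\Fp[s][[Y]]$ as the multiplication by $\gamma^ps^p+\frac{d^{p-1}\gamma}{dY^{p-1}}s$. So $T_{i+p}\equiv(s^p+cs)T_i$ for some $c\in\Fp$. For every power $q'\geqslant p$ of $p$ and every polynomial $X$ over $\Fp$, we deduce
\begin{equation}\label{eq:umbral}
\Upsilon(s_\nu^{q'}X)=(s_\nu^{q'}+cs_\nu^{q'/p})\,\Upsilon(X).
\end{equation}

(d) Suppose that $q>2l$. Then $q-q/p>l$. By \eqref{eq:umbral}, $\Upsilon F$ agrees with $\sum_\nu R_\nu\cdot(\Upsilon\omega)(s_\nu)$ in degrees $\geqslant\kappa-l$. Consequently
\[
\Sigma_l=\sum_{\nu=1}^dR_\nu\,s_\nu^{(p-1)q}\,\chi(S/s_\nu)
\]
for a polynomial $\chi\in\Fp[x]$ of degree at most $l$.

If $\chi$ is constant, then $\Sigma_l=\varepsilon_\kappa\neq0$. Otherwise, choose $\nu$ with $R_\nu\neq0$, and $\mu\neq\nu$. The Laurent monomial $(s_\mu/s_\nu)^{\deg\chi}$ occurs in $\chi(S/s_\nu)$, and in no other $\chi(S/s_{\nu'})$. All exponents in these Laurent polynomials lie in $[-l,l]$. As $q>2l$, distinct monomials with such exponents are linearly independent over $\Fp[s_1^q,\dots,s_d^q]$. Hence $\Sigma_l\neq0$.

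(e) There remains the case $p=2$, $l=u=1$. The optimal tops are then $k^*$ and $k^*-1$, so $\omega=s^2+s$. Here $Y=z^2-1$, $\gamma=1/(1+Y)$ and $f=1$. Thus $T_1=s$, $T_2=s^2-s$ and $\Upsilon\omega=s^2$. The integers $k_1,\dots,k_{r-1}$ and $k^*-2$ are multiples of $4$, so the $R_\nu$ are polynomials in fourth powers. By \eqref{eq:umbral} with $q'=4$, we get $\varepsilon_{\kappa-1}=0$. Hence $\Sigma_1=\varepsilon_\kappa\neq0$.
\end{proof}

\subsection{End of the proof of the main theorem}

\begin{proof}[Proof of the Theorem]
(i) By Proposition \ref{prop:alpha} and Lemma \ref{lem:V}, we have $v(L^{(\alpha)}[w])\geqslant V(n,d)$ for all the words in question. It remains to find one with $v(L^{(\alpha)}[w])\leqslant V(n,d)$.

Choose an optimal chain $\bk$ of least length $r$, and among those one with the largest top. If $r=0$, use \eqref{eq:depthone}. Otherwise, put $m=(p-1)k_r+r$.

If $m\geqslant n$, then $V(n,d)=V(n,r+1)<V'(n,r+1)$. Proposition \ref{prop:lower}(i) gives a suitable word, of depth $r+1$.

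If $m<n$, then $r\leqslant d-2$, so all chains of length $\leqslant r$ are admissible for $(n,d)$. Every chain satisfies $c_n\leqslant c_m+n-m$, with equality for $\bk$. By the choice of $\bk$, it follows that
\[
V(m,r+1)=V(n,d)-(n-m)<V'(m,r+1),
\]
and that $k_r$ is the largest optimal top for $(m,r+1)$. Proposition \ref{prop:lower}(i) gives a word $w'$ of weight $m$ and depth $r+1$ whose coefficient has valuation $V(m,r+1)$. By \eqref{eq:depthone}, the product $L^{(\alpha)}[w']\,L^{(\alpha)}[e_0^{n-m-1}e_1]$ has valuation $V(n,d)$. By the shuffle relation, it is a sum of coefficients of words of weight $n$ and depth $r+2$. One of these words is suitable.

(ii) If $V(n,d)=n$, apply the shuffle relation to a product of $d$ functions \eqref{eq:depthone} of total weight $n$. Assume now that $V(n,d)<n$. We claim that $V(n,d)<V(n,d-1)$.

This is clear for $d=2$. For $d\geqslant3$, take a chain of length $r$ which is optimal for $(n,d-1)$, and recall that $n\geqslant2p^2d$. If $(p-1)k_r\geqslant n-r$, then $k_r>pd$, and we insert in the chain an unused element of $\{p,2p,\dots,dp\}$. Otherwise $r\leqslant d-3$, and we insert an unused element of $\{1,\dots,d\}$. In both cases the new chain is admissible for $(n,d)$ and has smaller $c_n$. This proves the claim.

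The word found in (i) therefore has depth exactly $d$. If $m<n$, it has weight $n$. If $m\geqslant n$, then $r+1=d$, and Proposition \ref{prop:lower}(ii) applies.
\end{proof}

\begin{proof}[Proof of the Corollary]
(i) For large $n$, we have $\beta(n)\log_pn=n-V(n,d)$. By \eqref{eq:crude}, this is at most $(d-1)\log_pn+O(1)$. Let $p^j$ be the largest power of $p$ not exceeding $n/(pd)$. The chain $(p^j,2p^j,\dots,(d-2)p^j)$ shows that it is at least $(d-2)\log_pn+O(1)$.

For $n=(p-1)p^i+d-1$, we may append the top $p^i$ to this chain, and the upper estimate is attained. For $n=(p-1)(p^i+1)+d-1$, an admissible chain of length $d-1$ has top $p^i+y$ with $y\geqslant1$, and $v(p^i+y)\leqslant\log_p(2y)$. Therefore
\[
c_n\geqslant n-d+y-\log_p(2y)-(d-2)\log_p(p^i+y)\geqslant n-(d-2)\log_pn+O(1).
\]
Shorter chains satisfy the last bound by \eqref{eq:crude}. So the lower estimate is attained.

(ii) For any chain, put $j=\max(n,pk_r)$. Since $r\leqslant k_r$, we have $c_n(\bk)\geqslant j-k_r-v(k_r!)\geqslant j-v(j!)$. Conversely, for $j\geqslant n$, the chain $(1,2,\dots,\lfloor j/p\rfloor)$ has $c_n\leqslant j-v(j!)$. Hence $\min_dV(n,d)=\min_{j\geqslant n}(j-v(j!))$. This tends to infinity with $n$ if $p$ is odd, and equals $1$ if $p=2$.
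\end{proof}

\begin{Remark}\label{rem:diagonal}
Some hypothesis is necessary in part (ii) of the Theorem. Let $N=1$ and $n=d=p^2-1$. The only word is $e_1^n$, and $L^{(\alpha)}[e_1^n]=L^{(\alpha)}[e_1]^n/n!$ has valuation $p^2-p$. The chain $(1,2,\dots,p)$ gives $V(n,n)\leqslant p^2-p-1$. We do not claim that the range \eqref{eq:range} is the largest possible.
\end{Remark}

\end{document}
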